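\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\OHD}{{\cal O}_{HD}}

\title{Witnesses for harmonic functions of finite energy:\\ counting, percolation and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the finite edge sets of a locally finite network on which, after changing finitely many resistances, harmonic functions of finite energy can have arbitrary voltages. The case of one edge is Carmesin's characterization of the networks outside $\OHD$.

For unimodular networks we turn his characterization into an exact formula in terms of Bernoulli percolation. The formula holds for complexes of every dimension and computes $\ell^2$-Betti numbers. Without unimodularity the characterization fails in every dimension greater than one.
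\end{abstract}

\section{Introduction}

It is a classical problem to decide whether an infinite network lies in $\OHD$, the class of networks whose harmonic functions of finite energy are all constant \cite{LP,Soardi}. Carmesin \cite{Car} showed that a connected locally finite network lies outside $\OHD$ exactly if it has two vertex-disjoint transient subnetworks $A$ and $B$ on which some potential of finite energy takes two different constant values. We show that this criterion is the first case of a counting theorem, we turn it into an exact formula for unimodular networks, and we study how far it extends to higher dimensions.

\medskip

An example shows what to expect. In the $3$-regular tree with unit resistances, every edge $e$ has free effective resistance $R_F(e)=1$ and wired effective resistance $R_W(e)=2/3$. Keep each edge other than $e$ independently with probability $p>1/2$. Each endvertex of $e$ then lies in an infinite cluster with probability $(2p-1)/p^2$. If both do, their clusters almost surely form a pair $A,B$ as above. Moreover,
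\[
\int_{1/2}^1\Big(\frac{2p-1}{p^2}\Big)^2\,dp=\frac13=R_F(e)-R_W(e).
\]

To explain this, take a linear order of the edges of a network $G$ and an edge $e$, and consider the spanning subgraph formed by the edges before $e$. Call $e$ a \emph{witness} if the components of its two endvertices are transient, and some potential of finite energy on $G$ is constant on every component and has different values on these two. Call a finite edge set $D$ \emph{adjustable} if every assignment of voltages to $D$ is realized by a harmonic function of finite energy. Our main result for arbitrary networks is:

\begin{thm}\label{main}
For a finite set $D$ of edges in a connected locally finite network $(G,r)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is adjustable in $(G,r')$ for some $r'$ that differs from $r$ on at most finitely many edges.
\item[(ii)] There are vertex-disjoint subnetworks $A_1,\dots,A_m$, with only transient components and together containing all endvertices of $D$, such that $D$ is a forest in the contraction $G/A_1/\cdots/A_m$, and this contraction has a potential of finite energy with distinct values at $A_1,\dots,A_m$.
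\item[(iii)] For some linear order of the edges, all edges of $D$ are witnesses.
\end{enumerate}
\end{thm}

For $|D|=1$ we recover Carmesin's theorem. Its analogues for manifolds, metric spaces and $p$-harmonic functions are known \cite{BBS,Gri,Hao}, and the number of independent harmonic functions of finite energy has been expressed by disjoint massive sets \cite{Gri,Puls}. Those results do not prescribe where the subnetworks start. Theorem~\ref{main} does, and so it is a counterpart at infinity of the relation between minors and disjoint paths in finite networks \cite{CIM,Fomin}. It implies that the largest possible number of witnesses is the dimension of the space of harmonic functions of finite energy modulo constants.

\medskip

Under the usual symmetry assumption a random order is optimal, and this remains true for \emph{$k$-networks}, that is, $k$-dimensional complexes with resistances on their $k$-cells. Witnesses in $k$-networks are defined in Section~\ref{sec:def}, as is the weight $\beta(e)$ of a cell $e$ in the harmonic space. For $k=1$ it is $\beta(e)=(R_F(e)-R_W(e))/r(e)$.

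\begin{thm}\label{random}
Let $k\ge1$, and order the cells of a unimodular $k$-network with root cell $o$ by an invariant labelling. Then
\[
\Prob(o\text{ is a witness})\le\Ex\,\beta(o),
\]
with equality if the labels are independent and uniform.
\end{thm}

Let $w(p)$ be the probability that $o$ is a witness if every other cell precedes $o$ independently with probability $p$. For graphs the equality then reads
\begin{equation}\label{formula}
\Ex\,\frac{R_F(o)-R_W(o)}{r(o)}=\int_0^1w(p)\,dp ,
\end{equation}
as in the example. If one asks only for two distinct infinite clusters at the ends of $o$, the integral becomes the gap between the free and the wired minimal spanning forest. That this gap bounds the left side from above is known for unimodular transitive graphs \cite{LPS}; a related bound is due to Gaboriau \cite{Gab}. Formula \eqref{formula} shows that Carmesin's condition is exactly what makes the bound an equality.

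Our first corollary says that in transitive graphs one can find $A$ and $B$ by percolation. As usual, $p_c$ is the critical probability of Bernoulli bond percolation.

\begin{cor}\label{perc}
A connected locally finite vertex-transitive graph $G$ with unit resistances lies outside $\OHD$ if and only if, for some $p$, two clusters of $p$-percolation can almost surely serve as $A$ and $B$ in Carmesin's criterion. If $G$ is unimodular, this holds whenever $p_c<p<p_c+\bar\beta$, where $\bar\beta$ is the average of $R_F-R_W$ over the edges at a vertex.
\end{cor}

Carmesin and Georgakopoulos \cite{CG} restated the criterion as the existence of a circulation and a voltage, both of finite energy, whose supports meet in exactly one edge. Our next corollary extends this form to all degrees.

\begin{cor}\label{betti}
Let a group $\Gamma$ act freely and cocompactly on a connected simplicial complex $K$. Then the $\ell^2$-Betti number $b_k^{(2)}(K;\Gamma)$, $k\ge1$, is positive if and only if there are an $\ell^2$-cycle and an $\ell^2$-cocycle of degree $k$ whose supports meet in exactly one cell.
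\end{cor}

One would like to drop the symmetry in higher dimensions, as one can for graphs. This is impossible, even if finitely many common cells are allowed.

\begin{thm}\label{counter}
For every $k\ge2$ there is a $k$-network with bounded degrees and unit resistances that has a harmonic potential of finite non-zero energy but no witness for any order. Indeed, every circulation of finite energy is orthogonal to every voltage whose support meets its own in a finite set.
\end{thm}

After the definitions in Section~\ref{sec:def}, we prove Theorem~\ref{main} in Section~\ref{sec:main} and apply it in Section~\ref{sec:cons}. Section~\ref{sec:uni} introduces unimodular networks and derives the two corollaries. Theorems~\ref{random} and~\ref{counter} are proved in Sections~\ref{sec:random} and~\ref{sec:counter}.

\section{Definitions and basic facts}\label{sec:def}

\subsection{Networks}

A \emph{$k$-network} $(K,r)$ is a connected locally finite simplicial complex $K$ of dimension $k$, with a \emph{resistance} $r(e)>0$ for each $e$ in the set $E$ of its $k$-simplices. We call these \emph{cells}. For $k=1$ we allow parallel edges, write $G$ for $K$ and $V$ for its vertex set, and speak of a \emph{network}. Every simplex carries an arbitrary fixed orientation.

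A \emph{potential} is a real $(k-1)$-cochain $\rho$, and its \emph{voltage} is the coboundary $d\rho:E\to\R$. A \emph{circulation} is a function $f:E\to\R$, possibly of infinite support, with boundary zero. For $k=1$ this is Kirchhoff's node law at every vertex. The \emph{energies} of $f$ and $\rho$ are $\sum_e r(e)f(e)^2$ and $\sum_e d\rho(e)^2/r(e)$. A potential $\rho$ is \emph{harmonic} if $d\rho/r$ is a circulation.

A connected network is \emph{transient} if its random walk is. Equivalently, for some, and then for every, vertex $x$ there is a flow of finite energy that violates the node law at $x$ and nowhere else \cite[Chapter 2]{LP}.

\subsection{Energy}

In $\ell^2(E)$ consider the subspaces
\begin{align*}
\cP&=\{d\rho/\sqrt r:\ \rho\text{ a potential of finite energy}\},\\
\cZ&=\{\sqrt r f:\ f\text{ a circulation of finite energy}\}.
\end{align*}
By linear algebra, a function on $E$ is a voltage if and only if it is orthogonal to all finitely supported circulations. So $\cP$ is closed. The space $\cZ$ is the orthogonal complement of the vectors $d\rho/\sqrt r$ with $\rho$ finitely supported. So it is closed too, and $\cZ^\perp\subseteq\cP$. The harmonic potentials of finite energy give the space
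\[
\cH=\cP\cap\cZ=\cP\ominus\cZ^\perp .
\]
For $k=1$ this is the space of harmonic functions of finite energy modulo constants. Changing finitely many resistances replaces the energy norm by an equivalent one. It therefore does not affect the dimension of $\cH\cong\cP/\cZ^\perp$.

Write $\Pi_W$ for the orthogonal projection onto $W$, and put
\begin{equation}\label{beta}
\beta(e):=\|\Pi_{\cH}\delta_e\|^2=\|\Pi_{\cP}\delta_e\|^2+\|\Pi_{\cZ}\delta_e\|^2-1 .
\end{equation}
For $k=1$ we have $\|\Pi_{\cP}\delta_e\|^2=R_F(e)/r(e)$ and $\|\Pi_{\cZ^\perp}\delta_e\|^2=R_W(e)/r(e)$; see \cite[Chapter 9]{LP}. We shall often use that $\|\Pi_W\delta_e\|$ is the supremum of $|u(e)|$ over all $u\in W$ with $\|u\|\le1$.

\subsection{Witnesses}

Given a linear order of $E$, a cell $e$ is a \emph{witness} if there are $u\in\cP$ and $v\in\cZ$, both non-zero at $e$, such that $u$ vanishes on all cells before $e$ and $v$ vanishes on all cells after $e$.

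For $k=1$ this agrees with the introduction. Indeed, $u$ comes from a potential that is constant on the components formed by the earlier edges and separates the two ends of $e$. The circulation restricts, on each of these two components, to a flow proving transience. Conversely, two such flows combine with $e$ to a circulation.

A cell $e$ is a witness for some order if and only if the supports of some $u\in\cP$ and $v\in\cZ$ meet exactly in $e$. In that case $\langle u,v\rangle\ne0$, so $\cP\ne\cZ^\perp$ and $\cH\ne0$.

\section{Proof of the main result}\label{sec:main}

Let $D=\{e_1,\dots,e_d\}$ with $d\ge1$, and let $X$ be the set of its endvertices. For a map $y:X\to\R^d$ put
\[
\Phi(y):=\det\big(dy(e_1),\dots,dy(e_d)\big).
\]
We need a form of the all-minors matrix-tree theorem \cite{Chaiken}, which is also a form of Fomin's identity \cite{Fomin}. Let $G$ be infinite and let $S\supseteq X$ be a finite vertex set. Let each $x\in S$ independently choose a neighbour $\pi(x)$ according to the transition probabilities $p(x,\cdot)$ of the random walk, and condition on $\pi$ having no cycle. Let $\xi(x)$ be the first vertex outside $S$ in the sequence $x,\pi(x),\pi^2(x),\dots$

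\begin{lem}\label{fomin}
If $h:V\to\R^d$ has harmonic coordinates, then $\Phi(h)=\Ex\,\Phi(h\circ\xi)$.
\end{lem}

\begin{proof}
Let $P$ be the $S\times S$ matrix of transition probabilities. Let $B$ be the $S\times d$ matrix with rows $\sum_{y\notin S}p(x,y)h(y)$, and let $C$ be the $d\times S$ matrix that sends a potential to its voltages on $D$. As $h|_S=(1-P)^{-1}B$, we have
\[
\det M=\det(1-P)\,\Phi(h)\qquad\text{for}\qquad M:=\begin{pmatrix}1-P&-B\\ C&0\end{pmatrix}.
\]
Define $M_\pi$ in the same way, with $p(x,\cdot)$ replaced by the point mass at $\pi(x)$. Before the conditioning, the rows of $M_\pi$ are independent and $M_\pi$ has mean $M$. So $\det M_\pi$ has mean $\det M$. If $\pi$ has a cycle, the rows indexed by this cycle sum to zero. Otherwise the upper left block has determinant $1$, and $\det M_\pi=\Phi(h\circ\xi)$. The same argument shows that $\det(1-P)$ is the probability that $\pi$ has no cycle. Dividing by it gives the claim.
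\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{main}.]
Condition (ii) is unaffected by changing finitely many resistances, so assume $r'=r$. The bounded harmonic functions of finite energy are dense in $\cH$, as one sees by truncating and taking harmonic parts \cite[Chapter III]{Soardi}. So there is a bounded $h:V\to\R^d$, with harmonic coordinates of finite energy, such that $\eta:=|\Phi(h)|/2>0$. In particular, $G$ is transient.

Take independent random walks $W^x$ starting at the vertices $x\in X$. Almost surely each of them visits every vertex only finitely often, and $h$ converges along $W^x$ to a limit $L(x)$.

Consider the countably many components $C$ of the subgraphs induced by sets $h^{-1}(Q)\setminus S$, where $Q$ is a closed rational cube and $S$ is finite. Almost surely,
\begin{equation}\label{tail}
\text{every such $C$ that contains a tail of some $W^x$ is transient.}
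\end{equation}
Indeed, the transition probabilities of $G$ between vertices of $C$ are at most those of the network $C$. So the law of the walk on $G$, restricted to the event of staying in $C$, is dominated by the law of the walk on $C$. If $C$ is recurrent, this event is therefore null.

Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets containing $X$ that exhaust $V$. For each $n$, go through the vertices $x\in X$ in a fixed order. Stop $W^x$ when it first leaves $S_n$ or meets a path constructed earlier, and erase its loops. The union of these paths is a finite forest $F_n$, in which each tree has one vertex outside $S_n$, its \emph{root}. Let $\xi_n(x)$ be the root of the tree containing $x$. By Wilson's theorem \cite{Wilson}, $\xi_n$ has the law of $\xi|_X$ for $S=S_n$. Moreover, $\xi_n(x)$ is the first vertex outside $S_n$ on one of the walks, say on $W^{\iota_n(x)}$.

The variables $\Phi(h\circ\xi_n)$ are uniformly bounded. So by Lemma~\ref{fomin} the events $|\Phi(h\circ\xi_n)|\ge\eta$ have probabilities bounded away from zero, and with positive probability infinitely many of them occur. Fix such an outcome that also has the almost sure properties above. For infinitely many of these $n$, the map $\iota_n:X\to X$ is one and the same map $\iota$. Letting $n\to\infty$ along them, we get
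\begin{equation}\label{det}
\Phi(L\circ\iota)\ne0 .
\end{equation}

It remains to thicken one of the forests $F_n$. Choose disjoint closed rational cubes $Q_1,Q_2,\dots$, one around each of the distinct values of $L$, containing it in the interior. Put $N:=|X|$ and choose finite vertex sets $X\subseteq V_0\subseteq V_1\subseteq\dots\subseteq V_{N+1}$ such that
\begin{itemize}
\item $h$ maps all vertices of $W^x$ outside $V_0$ into the cube around $L(x)$;
\item none of the walks visits $V_j$ after it has been outside $V_{j+1}$.
\end{itemize}
Let $U_i:=h^{-1}(Q_i)\setminus V_N$. Fix $n$ with $\iota_n=\iota$ and $S_n\supseteq V_{N+1}$. We claim:
\begin{equation}\label{same}
\text{a vertex $z\notin V_N$ of $F_n$ lies in the same set $U_i$ as its root.}
\end{equation}
The path from $z$ to its root consists of at most $N$ pieces. Each is a subsequence of one of the walks, and consecutive pieces share a vertex. The first piece avoids $V_{N-1}$, so the second avoids $V_{N-2}$, and so on. Hence the whole path avoids $V_0$. Then $h$ maps each piece into one cube, and this cube is the same for all pieces. This proves \eqref{same}.

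Let $A_i$ be the subnetwork induced by $U_i$ and by the trees of $F_n$ rooted in $U_i$. Discard the components that miss $X$, and then the empty $A_i$. The $A_i$ are disjoint by \eqref{same}. Every component of $A_i$ contains a root. This root lies on one of the walks and outside $V_{N+1}$, so the rest of that walk stays in $U_i$. By \eqref{tail} the component is transient.

A vertex $x\in X$ lies in $A_i$ exactly if $L(\iota(x))$ is the value of $L$ in $Q_i$. A loop or cycle of $D$ in the contraction would thus give a linear dependence among the vectors $d(L\circ\iota)(e_j)$, contrary to \eqref{det}.

Finally, let $\psi:\R^d\to\R$ be a Lipschitz function equal to $i$ on $Q_i$ for all $i$. Then $\psi\circ h$ has finite energy and equals $i$ at all but finitely many vertices of $A_i$. Correcting these finitely many values gives the required potential.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{main}.]
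Put the edges of the $A_i$ first, then those of $D$, then all others. Let $e\in D$. Its endvertices lie in transient components of two different $A_i$, and flows in these combine with $e$ to the required circulation.

Let $\rho$ be the potential from (ii), regarded as a potential on $G$. Choose one of the two components of the forest $D-e$ that are incident with $e$. Let $\varphi:\R\to\R$ be Lipschitz, with $\varphi(\rho(A_i))=1$ for the $A_i$ in this component and $\varphi(\rho(A_i))=0$ for the others. Then $\varphi\circ\rho$ has finite energy. Its voltage is non-zero on $e$ and zero on all earlier edges.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{main}.]
Let $e_1<\dots<e_d$, and let the circulation $f_j$ and the potential $\rho_j$ show that $e_j$ is a witness. Put $\lambda(e_j):=2j$. For $e\notin D$ put $\lambda(e):=2j+1$, where $j$ is the number of edges of $D$ before $e$. Consider the resistances $r_t:=t^\lambda r$ as $t\to\infty$.

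The energy of $f_j$ on $e_j$ has order $t^{2j}$, and its energy on the other edges is $O(t^{2j-1})$. For $\rho_j$ these quantities have order $t^{-2j}$ and $O(t^{-2j-1})$. So we can fix $t$ such that, for every $j$, both $f_j$ and $\rho_j$ have more than the fraction $1-\frac1{2d}$ of their energy on $e_j$. As all these energies are finite for both $r$ and $r_t$, the same holds for the function $r'$ that equals $r_t$ on a sufficiently large finite set and $r$ elsewhere.

In $(G,r')$, equation \eqref{beta} now gives $\beta(e_j)>1-1/d$ for all $j$. So the $D\times D$ block of $1-\Pi_{\cH}$ is positive semidefinite with trace less than $1$. Hence the $D\times D$ block of $\Pi_{\cH}$ is invertible, and the restriction map $\cH\to\R^D$ is onto.
\end{proof}

The change of resistances in (i) cannot be avoided. In a double ray with summable resistances, replace one edge by a balanced Wheatstone bridge. Its middle edge satisfies (ii), but every harmonic function has voltage zero on it.

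\section{Consequences of Theorem~\ref{main}}\label{sec:cons}

\begin{cor}\label{dim}
In a connected locally finite network, $\dim\cH$ is the supremum, over all linear orders of the edges, of the number of witnesses. If $\dim\cH$ is finite, there is a random order for which every edge $e$ is a witness with probability exactly $(R_F(e)-R_W(e))/r(e)$.
\end{cor}

\begin{proof}
We have $\dim\cH\ge d$ if and only if some set of $d$ edges is adjustable, and $\dim\cH$ does not change with finitely many resistances. So the first assertion follows from Theorem~\ref{main}.

Now let $\dim\cH=d<\infty$. Choose a set $D$ of $d$ edges with probability equal to the determinant of the $D\times D$ block of $\Pi_{\cH}$. By the Cauchy--Binet formula this is a probability distribution, and $\Prob(e\in D)=\beta(e)$. Almost surely $D$ is adjustable. Take an order in which its edges are witnesses. By the first assertion there are no others.
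\end{proof}

We do not know whether the second assertion holds for all networks with $\dim\cH=\infty$. Independent uniform labels will not do in general. A spherically symmetric tree with about $n^2$ vertices at distance $n$ from the root and unit resistances has $\cH\ne0$. But it has $p_c=1$, so almost surely there is no witness.

\section{Unimodular networks}\label{sec:uni}

A random $k$-network with a root cell $o$ is \emph{unimodular} if
\begin{equation}\label{mtp}
\Ex\sum_{e\in E}F(o,e)=\Ex\sum_{e\in E}F(e,o)
\end{equation}
for every measurable, isomorphism-invariant function $F\ge0$ of the network and two cells. The network may carry further structure, such as marks or simplices of higher dimension, which isomorphisms must then preserve. No moment condition is imposed on the resistances. Examples are:
\begin{itemize}
\item Cayley graphs and other unimodular transitive graphs, rooted at a uniformly random edge at a fixed vertex;
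\item the unimodular random networks of Aldous and Lyons \cite{AL} with finite expected degree, biased by the degree of the root vertex and rooted at a uniformly random edge at it;
\item complexes with a free cocompact group action, rooted at a uniformly random member of a set of orbit representatives.
\end{itemize}
An \emph{invariant labelling} gives the cells distinct random labels in $(0,1]$ in such a way that the labelled network is unimodular. Independent uniform labels have this property.

Applying \eqref{mtp} to $F(o,e)=\beta(e)$ shows that $\Ex\,\beta(o)=0$ only if $\cH=0$ almost surely. So by Theorem~\ref{random} a unimodular $k$-network has $\cH\ne0$ with positive probability if and only if the root is a witness for the uniform order with positive probability.

The proof of Theorem~\ref{random} will only use that $\cP$ and $\cZ$ are closed subspaces with $\cZ^\perp\subseteq\cP$ that depend measurably and equivariantly on the unlabelled network. This gives the second corollary of the introduction.

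\begin{proof}[Proof of Corollary~\ref{betti}.]
Let $\cP$ be the space of $\ell^2$-cocycles and $\cZ$ the space of $\ell^2$-cycles of degree $k$. Let $E_0$ be a set of representatives for the orbits of $k$-cells. By definition, $b_k^{(2)}(K;\Gamma)=\sum_{e\in E_0}\|\Pi_{\cP\cap\cZ}\delta_e\|^2$. So for independent uniform labels Theorem~\ref{random} yields
\[
b_k^{(2)}(K;\Gamma)=\sum_{e\in E_0}\Prob(e\text{ is a witness}).
\]
If this is positive, a witness exists. Conversely, a cycle and a cocycle meeting in exactly one cell are not orthogonal, and so $\cP\cap\cZ\ne0$.
\end{proof}

Lyons \cite{Lyons} gave a different probabilistic description of these Betti numbers, by determinantal measures.

\begin{proof}[Proof of Corollary~\ref{perc}.]
One direction is Carmesin's theorem. So let $G\notin\OHD$. Then $G$ is non-amenable \cite{MS}. On a non-amenable transitive graph, all infinite clusters for $p>p_c$ are almost surely transient; see \cite{BLS,Tang} or \cite{HH}. By ergodicity it thus suffices to find, with positive probability, two infinite clusters on which a potential of finite energy has different constant values.

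Let $G$ be unimodular and $p_c<p<p_c+\bar\beta$. As $w\le1$ and $w$ vanishes below $p_c$, formula \eqref{formula} gives some $q\in(p,1)$ with $w(q)>0$. So with positive probability $q$-percolation has two such clusters. In the standard coupling, almost surely every infinite $q$-cluster contains an infinite $p$-cluster \cite{HP}. This proves the claim for $p$.

If $G$ is not unimodular, Hutchcroft \cite{Hut1,Hut2} showed that for some $p>p_c$ the matrix $T(x,y)=\Prob_p(x\leftrightarrow y)$ is a bounded operator on $\ell^2(V)$. Let $\theta>0$ be the probability that a given vertex lies in an infinite cluster. Take a non-constant harmonic function $h$ of finite energy. By the maximum principle we may normalize it so that $\{h\le0\}$ and $\{h\ge3\}$ are both infinite. The function $g(y):=\sum_{e\ni y}|dh(e)|$ lies in $\ell^2(V)$. The expected oscillation of $h$ on the cluster of $x$ is at most $(Tg)(x)$, which tends to zero as $x\to\infty$.

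Choose $x$ and $y$ with $h(x)\le0$ and $h(y)\ge3$ such that $(Tg)(x)$ and $(Tg)(y)$ are less than $\theta^2/2$. By the inequalities of Harris and Markov, with positive probability both clusters are infinite and $h$ oscillates by less than $1$ on each. Then the truncation of $h$ to $[1,2]$ is the required potential.
\end{proof}

A recent preprint \cite{OAI} proves the boundedness of $T$ for some $p>p_c$ on all non-amenable quasi-transitive graphs. With it, the last argument gives the first assertion of Corollary~\ref{perc} in the unimodular case as well. It does not give formula \eqref{formula}.

\section{Proof of Theorem~\ref{random}}\label{sec:random}

The idea is to compute the von Neumann dimension of a subspace by exposing the cells in thin layers. In finite dimension this is the area theorem for the erasure channel \cite{AKB}. Random orders and von Neumann dimension are also combined in \cite{Mes}.

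Call a closed subspace $W\subseteq\ell^2(E)$ \emph{equivariant} if it depends measurably on the labelled network, does not depend on the root, and is respected by isomorphisms. Orthogonal complements and intersections of such subspaces are equivariant, since $\Pi_{W\cap W'}$ is the strong limit of $(\Pi_W\Pi_{W'})^n$. Put
\[
\tau(W):=\Ex\,\|\Pi_W\delta_o\|^2 .
\]
The following rank-nullity formula is standard.

\begin{lem}\label{rank}
For equivariant subspaces $W$ and $W'$,
\[
\tau(W)-\tau(W\cap W'^\perp)=\tau(W')-\tau(W'\cap W^\perp).
\]
\end{lem}

\begin{proof}
For equivariant contractions $A$ and $B$, apply \eqref{mtp} to the positive and negative parts of $F(o,e)=A(o,e)B(e,o)$. This function does not depend on the orientations, and $\sum_e|F(o,e)|\le1$. We obtain $\Ex\,(AB)(o,o)=\Ex\,(BA)(o,o)$.

With $A=\Pi_W\Pi_{W'}$ it follows that $1-(1-AA^*)^n$ and $1-(1-A^*A)^n$ have the same expected entry at $(o,o)$. As $n\to\infty$, these operators converge strongly to the projections onto $W\ominus(W\cap W'^\perp)$ and $W'\ominus(W'\cap W^\perp)$.
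\end{proof}

Let $W_p$ consist of the vectors in $W$ that vanish on all cells of label at most $p$. Divide $(0,1]$ into $2^n$ intervals of the form $(p,p+2^{-n}]$. Let $(p_n,p_n+2^{-n}]$ be the one containing the label of $o$, and let $Y_n$ be the set of cells with labels in it. Since labels are distinct, the sets $Y_n$ decrease to $\{o\}$. Define
\[
t_n(W):=1-\big\|\Pi_{\ell^2(Y_n)\cap W_{p_n}^\perp}\,\delta_o\big\|^2\in[0,1].
\]
Note that $t_n(W)$ increases with $W$.

Let $\mathcal B(W)$ be the event that some vector in $W$ is non-zero at $o$ and vanishes before $o$. Let $\mathcal A(W)$ be the event that some vector in $W$ is non-zero at $o$ and vanishes after $o$. Thus $o$ is a witness exactly on $\mathcal B(\cP)\cap\mathcal A(\cZ)$.

\begin{lem}\label{layers}
Let $W$ be equivariant. Then $\Ex\,t_n(W)=\tau(W)$ for all $n$. Moreover, $t_n(W)\to1$ on $\mathcal B(W)$, and $t_n(W)\to0$ on $\mathcal A(W^\perp)$.
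\end{lem}

\begin{proof}
Fix one of the $2^n$ intervals $(p,q]$, and let $Y$ be the set of cells with labels in it. As $W_q=W_p\cap\ell^2(Y)^\perp$, Lemma~\ref{rank} gives
\[
\tau(W_p)-\tau(W_q)=\tau(\ell^2(Y))-\tau(\ell^2(Y)\cap W_p^\perp)=\Ex\,[t_n(W);\ o\in Y].
\]
Summing over the intervals proves the first assertion, because $W_0=W$ and $W_1=0$.

Let $u\in W$ be as in $\mathcal B(W)$. Then $u\in W_{p_n}$ for all $n$. So every $y\in\ell^2(Y_n)\cap W_{p_n}^\perp$ with $\|y\|\le1$ satisfies
\[
|y(o)u(o)|\le\|u1_{Y_n\setminus\{o\}}\|.
\]
The right side tends to zero, and hence $t_n(W)\to1$.

Let $v\in W^\perp$ be as in $\mathcal A(W^\perp)$. The support of $v$ meets that of a vector in $W_{p_n}$ only within $Y_n$. So $v1_{Y_n}\in\ell^2(Y_n)\cap W_{p_n}^\perp$, and
\[
1-t_n(W)\ge v(o)^2/\|v1_{Y_n}\|^2\longrightarrow1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{random}.]
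The variables $t_n(\cP)-t_n(\cZ^\perp)$ are non-negative. By Lemma~\ref{layers} they have mean $\tau(\cP)-\tau(\cZ^\perp)=\Ex\,\beta(o)$, and they tend to $1$ whenever $o$ is a witness. Fatou's lemma gives the inequality.
\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{random}.]
Let the labels be independent and uniform, and let $W$ be $\cP$ or $\cZ$. Let $b(p)$ be the probability that some vector in $W$ is non-zero at $o$ and vanishes on all other cells of label at most $p$. The function $b$ is non-increasing. The label of $o$ is independent of $W$ and of the other labels, so
\[
\Prob(\mathcal B(W))=\int_0^1b(p)\,dp .
\]
If all vectors in $W_{p_n}$ vanish at $o$, then $\delta_o\in\ell^2(Y_n)\cap W_{p_n}^\perp$ and $t_n(W)=0$. Using the same independence and Lemma~\ref{layers}, we get
\[
\tau(W)=\Ex\,t_n(W)\le\sum_{j=0}^{2^n-1}2^{-n}\,b(j2^{-n})\longrightarrow\int_0^1b(p)\,dp .
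\]
Thus $\Prob(\mathcal B(W))\ge\tau(W)$. Reversing the order does not change its law, so also $\Prob(\mathcal A(W))\ge\tau(W)$. By \eqref{beta},
\[
\Prob\big(\mathcal B(\cP)\cap\mathcal A(\cZ)\big)\ge\tau(\cP)+\tau(\cZ)-1=\Ex\,\beta(o).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{counter}}\label{sec:counter}

We first build a directed graph $L$ in which each edge $e$ has a \emph{type} $(a_e,b_e)\in\{(1,1),(1,2),(3,1)\}$. For a function $s$ on the vertices and an edge $e$ from $x$ to $y$, put
\[
\nabla s(e):=b_es(y)-a_es(x).
\]
Call a function $v$ on the edges \emph{balanced} if at every vertex $z$
\[
\sum_{e\text{ into }z}b_ev(e)=\sum_{e\text{ out of }z}a_ev(e).
\]
The types will be chosen so that $\nabla s$ cannot vanish around a cycle unless $s$ does. This will force a circulation that avoids a voltage onto a single ray, where its energy is infinite.

\subsection{The construction}

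As $\log_23$ is irrational, for every $n\ge1$ there are $2^n$ pairs $(\alpha,\gamma)$ of positive integers, with distinct $\alpha$, such that
\[
|3^\alpha2^{-\gamma}-2^{n+1}|\le4^{-n}.
\]
The ladder $L_n$ has a left and a right \emph{rail}. These are paths with $2^n$ vertices and edges of type $(1,1)$. The left rail is directed away from its first vertex $x_n$, and the right rail towards its first vertex $y_n$. The $j$-th \emph{rung} is a directed path from the $j$-th vertex of the left rail to the $j$-th vertex of the right rail. If $(\alpha,\gamma)$ is the $j$-th pair, it consists of $n$ edges of type $(1,2)$, then $\alpha$ edges of type $(3,1)$, then $\gamma$ edges of type $(1,2)$. We obtain $L$ by adding edges $g_n$ of type $(1,1)$ from $y_n$ to $x_{n+1}$. It has maximum degree $3$.

Every cycle in $L_n$ uses exactly two rungs, and the products of $a_e/b_e$ along these differ. Hence
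\begin{equation}\label{cycle}
\text{if $\nabla s=0$ on a cycle of $L$, then $s=0$ on this cycle.}
\end{equation}

Let $\sigma$ be $2^n$ on the left rail and $2^{n+1}$ on the right rail of $L_n$. On the inner vertices of the rungs, define $\sigma$ by requiring $\nabla\sigma=0$ on all edges of a rung but the last. Along each rung $\sigma$ falls geometrically to $1$, rises geometrically, and falls geometrically again. In particular, the sums of $\sigma^{-2}$ over the rungs are uniformly bounded.

For an edge $e$ from $x$ to $y$ put $\kappa_e:=b_e\sigma(y)/(a_e\sigma(x))$. On the last edges of the rungs of $L_n$ we have $|\nabla\sigma(e)|\le2\cdot4^{-n}$ and $|\kappa_e-1|\le4^{-n}$. On all other edges $\nabla\sigma(e)=0$ and $\kappa_e=1$. So
\begin{equation}\label{summable}
\sum_e|\nabla\sigma(e)|<\infty\qquad\text{and}\qquad\sum_e|\log\kappa_e|<\infty .
\end{equation}

Now take a circle for every vertex of $L$. For every edge $e$ from $x$ to $y$, attach a cylinder whose ends wind $a_e$ times around the circle of $x$ and $b_e$ times around the circle of $y$. If $k>2$, take the product of this space with a $(k-2)$-sphere. Triangulate the result, treating pieces of the same type alike. This gives a simplicial complex $K$ of bounded degree, which we equip with unit resistances.

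The cells of $K$ fall into classes $K_e$ of bounded size, one for each edge $e$ of $L$, and we orient each class coherently. The circulations of $K$ are then exactly the functions that have a constant value $v(e)$ on each class $K_e$, with $v$ balanced. Such a circulation has finite energy if and only if $v$ is square-summable.

By Stokes' formula, the sum of a voltage $d\rho$ over $K_e$ is $\nabla s(e)$. Here $s(z)$ is the value of $\rho$ on the circle of $z$, or on its product with the sphere. Conversely, a function on the cells whose class sums have the form $\nabla s$ is orthogonal to all finitely supported circulations, and so it is a voltage.

\subsection{The two properties}

Given functions $s$ and $v$ and an edge $e$ from $x$ to $y$, put
\[
\phi^-(e):=a_es(x)v(e),\qquad\phi^+(e):=b_es(y)v(e).
\]
We think of the amount $\phi^-(e)$ as entering $e$ and of $\phi^+(e)$ as leaving it. Their difference is $v(e)\nabla s(e)$. If $v$ is balanced, these amounts are conserved at every vertex, and the converse holds if $s$ has no zero. So for balanced $v$, summing over the edges of $L_1,\dots,L_n$ and over $g_1,\dots,g_{n-1}$ gives
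\begin{equation}\label{flux}
\sum v(e)\nabla s(e)=\phi^-(g_n).
\end{equation}

\begin{proof}[Proof that $\cH\ne0$.]
Take $s=\sigma$, so that $\phi^+(e)=\kappa_e\phi^-(e)$. We define $v$ by describing these amounts. Feed the amount $I_1=1$ into $x_1$. Distribute the amount $I_n$ arriving at $x_n$ along the left rail evenly over the $2^n$ rungs. Collect what leaves the rungs along the right rail, and send the total $I_{n+1}$ through $g_n$. Then $|I_{n+1}/I_n-1|\le4^{-n}$, so $I_n$ converges to some $I>0$.

On $g_n$ and on the rails of $L_n$ we have $|v|=O(2^{-n})$. On a rung edge of $L_n$ starting at $x$ we have $|v|=O(2^{-n}/\sigma(x))$. So $L_n$ and $g_n$ contribute $O(2^{-n})$ to $\sum v^2$, and $v$ is square-summable.

The function $v$ is balanced except at $x_1$. By \eqref{cycle}, the map $\nabla$ is injective on the finite connected graph $L_1$, so its transpose is surjective. We can therefore change $v$ on $L_1$ so that it is balanced everywhere. Now \eqref{flux} gives $\sum_ev(e)\nabla\sigma(e)=I\ne0$.

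The function that equals $\nabla\sigma(e)$ on one cell of each class $K_e$ and vanishes elsewhere lies in $\cP$, by \eqref{summable}. It is not orthogonal to the member of $\cZ$ given by $v$. Hence $\cP\ne\cZ^\perp$ and $\cH\ne0$.
\end{proof}

\begin{proof}[Proof of the orthogonality.]
Suppose that a circulation $f$ of finite energy and a voltage $d\rho$ have only finitely many cells in the intersection of their supports, and that $I:=\sum f\,d\rho\ne0$. Let $v$ and $s$ be the corresponding functions on $L$. Then $v(e)\nabla s(e)=0$ for all but finitely many $e$, and $\sum_ev(e)\nabla s(e)=I$.

For all large $n$ we thus have $\phi^+=\phi^-=:\phi$ on $L_n$ and on $g_n$, and $\phi(g_n)=I$ by \eqref{flux}. So for large $n$ the function $\phi$ is an ordinary flow of intensity $I$ from $x_n$ to $y_n$ in $L_n$. On every edge of its support, $\nabla s=0$ and $s$ is non-zero at both ends. By \eqref{cycle} this support contains no cycle. Hence it is a single path from $x_n$ to $y_n$, on which $|\phi|=|I|$.

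These paths and the edges $g_n$ form a ray on which $\nabla s=0$. Along each edge $e$ of this ray, $s/\sigma$ changes by the factor $\kappa_e^{\pm1}$. By \eqref{summable} there is a constant $C$ with $|s|\le C\sigma$ on the ray. The ray contains a whole rung of all but finitely many ladders. So it has infinitely many edges $e$ starting at a vertex $x$ with $\sigma(x)=1$. On each of them
\[
|v(e)|=\frac{|I|}{a_e|s(x)|}\ge\frac{|I|}{3C}.
\]
This contradicts the finite energy of $f$ and completes the proof of Theorem~\ref{counter}.
\end{proof}

\end{document}
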